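\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sS}{\mathsf S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Backward Stochastic Volterra Integral Equations over Long Horizons:\\ Universality and Indeterminacy of Time-Inconsistent Equilibria}
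\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a finite horizon, a strictly concave drift control problem with nondegenerate noise and general discounting has a unique equilibrium, described by a backward stochastic Volterra integral equation (BSVIE) with diagonal dependence. We show that any smooth dynamics can appear as the horizon grows. For every non-exponential discount function and every compactly supported smooth vector field, we construct such a problem, arbitrarily close to a linear-quadratic one, whose finite-horizon equilibria follow a prescribed orbit of the field. If the discount function is integrable, every orbit also gives an infinite-horizon equilibrium. Hence exponential discounting is the only one that guarantees convergence of backward induction, and the only one that guarantees uniqueness of the stationary equilibrium. Non-convergence can persist under perturbations of the cost. For Merton's problem with logarithmic utility we find an explicit critical Sharpe ratio, positive exactly when discounting is non-exponential. Above it the classical equilibrium is isolated, and below it there is a continuum of equilibria.
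\end{abstract}

\section{Introduction}

This paper studies the BSVIEs of time-inconsistent control as the horizon $T$ tends to infinity. The state $\mathbf X=(\Xi,X)\in\R\times\R^n$ consists of a depreciating stock and $n$ further coordinates. It is driven by a control $a=(a_0,\bar a)\in U$ and a standard Brownian motion $B=(B^0,\bar B)$:
\begin{equation}\label{state}
d\Xi_s=(a_0(s)-\delta\Xi_s)\,ds+\sigma\,dB^0_s,\qquad dX_s=\bar a(s)\,ds+\sigma\,d\bar B_s .
\end{equation}
Given a discount function $h$ and a cost $L$ that is strictly convex in $a$, the agent at time $t$ evaluates
\begin{equation}\label{objective}
J(t,\mathbf x;a)=\E_{t,\mathbf x}\int_t^T h(s-t)\big[\Xi_s-L(X_s,a(s))\big]ds .
\end{equation}
Unless $h$ is exponential, her successive selves disagree \cite{Strotz}, and one looks for an equilibrium of the game among them \cite{EL,BKM,Yong}. Let $\phi(x,p)$ maximize $a\cdot p-L(x,a)$ over $U$, and let $\mathbf X$ solve \eqref{state} with $a=0$. The equilibrium is described by the BSVIE
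\begin{equation}\label{bsvie}
\begin{cases}
dY(t,s)=-\big\{h(s-t)[\Xi_s-L(X_s,\hat a_s)]+\sigma^{-1}\hat a_s\cdot Z(t,s)\big\}ds+Z(t,s)\cdot dB_s,\\[2pt]
\hat a_s=\phi\big(X_s,\sigma^{-1}Z(s,s)\big),\qquad Y(t,T)=0,\qquad 0\le t\le s\le T,
\end{cases}
\end{equation}
whose generator depends on the diagonal process $Z(s,s)$.

For fixed $T$, such equations are well understood. Yong \cite{Yong} solved the associated equilibrium Hamilton--Jacobi--Bellman equation with uncontrolled diffusion. The diagonal process was studied in \cite{Hamaguchi,HP}, and Lei and Pun \cite{LP} treated generators that are nonlinear in both the solution and its diagonal, on any finite horizon. Many economic models, however, have $T=\infty$, and there the main difficulty is indeterminacy. Deterministic growth models have a continuum of equilibria or of steady states, in discrete time \cite{KS} and in continuous time \cite{Karp,EL}. Two remedies are in common use.

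\begin{enumerate}
\item \textbf{Adding noise.} With Brownian noise, Harris and Laibson \cite{HL} obtained uniqueness in the limiting model of instantaneous gratification. For general discounting and nondegenerate noise, Wang, Yu, Zhang and Zhou \cite{WYZZ} recently proved that a stationary relaxed equilibrium exists. In the other direction, Ekeland and Pirvu \cite{EP} found two linear equilibria in Merton's problem for certain power utilities and certain mixtures of two exponentials. One would like to know for which discount functions noise restores uniqueness, and how much noise is needed.
\item \textbf{Passing to the limit from finite horizons.} The finite-horizon equilibrium is unique, so its limit is a natural selection \cite{KKS}. Numerical iterations are reported to have difficulty converging in discrete-time growth models \cite{MM}. We know of no general theorem on whether the limit exists for a nondegenerate diffusion, or on what may happen instead.
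\end{enumerate}

We obtain three results.

\begin{enumerate}[label=(\arabic*)]
\item \textbf{Universality} (Theorem \ref{main}). Fix any non-exponential $h$, any compactly supported smooth vector field on $\R^n$ with flow $\Phi$, and any point $y_0$. There are a problem \eqref{state}--\eqref{objective}, a number $\eps>0$ and an embedding $\iota$ of a ball into the space of feedback rules such that the unique equilibrium with horizon $T$ satisfies
\[
\alpha^T(0,\cdot)=\iota(\Phi^{\eps T}y_0)+O(e^{-\gamma T}).
\]
Thus the equilibrium action, and with it the diagonal value $Z(0,0)$ in \eqref{bsvie}, can be asymptotically periodic, quasi-periodic or chaotic in $T$. If $h$ is integrable, every orbit is also an infinite-horizon equilibrium.
\item \textbf{A dichotomy} (Corollary \ref{dichotomy}). Each of the two remedies works for all problems if and only if $h$ is exponential. Non-convergence already occurs for an open set of periodic costs when $n=1$ (Theorem \ref{robust}).
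\item \textbf{A sharp threshold in Merton's problem} (Theorem \ref{merton}). For logarithmic utility there is an explicit number $\sigma_*(h)$, which vanishes only for exponential $h$. The classical equilibrium is isolated if the Sharpe ratio exceeds $\sigma_*$, and belongs to a continuum of equilibria if the Sharpe ratio is below $\sigma_*$. For suitable market parameters there is a continuum of stationary, real-analytic equilibria.
\end{enumerate}

The proofs rest on two observations. First, the disagreement between selves is measured by one kernel $q$, which is identically zero only for exponential discounting. The envelope theorem forces $q(0)=0$, and this alone produces an oscillatory instability in the feedback through the diagonal. Second, at the onset of this instability a linear-quadratic problem has $2n$ neutral modes, while all other modes are damped. A small change of the cost then steers the neutral modes along any vector field.

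The idea of realizing vector fields on neutral modes is taken from the theory of scalar parabolic equations \cite{Polacik,PR}. Here the equation has memory, its nonlinearity must come from a convex Hamiltonian, and the solution must start from zero terminal data. The theorem of Boldrin and Montrucchio \cite{BM} is of a different kind: it produces arbitrary dynamics of the \emph{state} under a unique optimal policy. We also use the classical resolvent theory of Volterra equations \cite{GLS} and the bifurcation argument of \cite{CR}.

Section \ref{sec:eq} defines equilibria and records what holds for every problem. Section \ref{sec:long} proves universality and the dichotomy. Section \ref{sec:merton} treats Merton's problem, and Section \ref{sec:concl} concludes.

\section{Equilibria and Markovian BSVIEs}\label{sec:eq}

The material of this section is essentially standard; compare \cite{Yong,BKM}. Let $\delta,\sigma>0$, let $U\subset\R^{1+n}$ be compact and convex, and write $\mathbf x=(\xi,x)$. Our assumptions are as follows.
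\begin{enumerate}[label=\textbf{(A\arabic*).}]
\item $h(t)=\exp(-\int_0^t\rho(s)ds)$, where $\rho:[0,\infty)\to[0,\bar\rho]$ is continuous. We call $h$ \emph{exponential} if $\rho$ is constant.
\item $L:\R^n\times U\to\R$ is bounded, continuous, and Lipschitz in $a$ uniformly in $x$. For some $\lambda_0>0$, the function $L(x,a)-\lambda_0|a|^2/2$ is convex in $a$.
\item $\int_0^\infty h<\infty$.
\end{enumerate}
Conditions (A1) and (A2) are always in force, and (A3) is imposed whenever $T=\infty$. By (A2), the maximizer $\phi(x,p)$ is unique, continuous, and Lipschitz in $p$.

A \emph{policy} is a continuous map $\alpha=(\alpha_0,\bar\alpha):[0,T)\times\R^{1+n}\to U$. The state equation is solved in the weak sense by Girsanov's theorem.

\begin{definition}\label{def}
A policy $\alpha$ is an \emph{equilibrium} if, for every $(t,\mathbf x)$ and every policy $\alpha'$,
\[
\limsup_{\eps\downarrow0}\ \eps^{-1}\big[J(t,\mathbf x;\alpha^\eps)-J(t,\mathbf x;\alpha)\big]\le0,
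\]
where $\alpha^\eps$ equals $\alpha'$ on $[t,t+\eps)$ and $\alpha$ afterwards. It is \emph{stationary} if $T=\infty$ and it does not depend on time.
\end{definition}

For $t\le s$, let $u^\alpha(t,s,\mathbf x)$ be the expected payoff collected after time $s$ from the state $\mathbf x$, discounted to time $t$. We allow $t<0$. Let $\sS^\alpha_{s,r}$ be the transition operators of the state, and put
\[
Q_S(\theta)=\int_0^S h(\theta+r)e^{-\delta r}dr,\qquad 0\le S\le\infty .
\]
Solving the linear equation for $\Xi$ gives $u^\alpha(t,s,\mathbf x)=Q_{T-s}(s-t)\,\xi+v^\alpha(t,s,\mathbf x)$, where
\begin{equation}\label{v}
v^\alpha(t,s,\cdot)=\int_s^T\sS^\alpha_{s,r}\big[Q_{T-r}(r-t)\,\alpha_0(r,\cdot)-h(r-t)L(\cdot,\alpha(r,\cdot))\big]dr .
\end{equation}

We use two standard facts about a nondegenerate Ornstein--Uhlenbeck process with an additional bounded drift. The first is the estimate
\begin{equation}\label{grad}
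\|\nabla\sS^\alpha_{s,r}g\|_\infty\le C\big(1+(r-s)^{-1/2}\big)\|g\|_\infty ,
\end{equation}
which follows from the Gaussian estimate by Duhamel's formula. The second is that $v^\alpha(t,\cdot,\cdot)$ solves its linear Kolmogorov equation in $W^{1,2}_{p,\mathrm{loc}}$ for every $p<\infty$, with the usual local estimates. Since $|h'|\le\bar\rho h$, it follows that $\nabla u^\alpha$ is bounded, Lipschitz in $t$, and locally H\"older in $(s,\mathbf x)$. The constants do not depend on $\alpha$, and under (A3) they do not depend on $T$.

The It\^o--Krylov formula \cite{Krylov} gives
\begin{equation}\label{diff}
(u^{\alpha'}-u^\alpha)(t,s,\cdot)=\int_s^T\sS^{\alpha'}_{s,r}\Big[(\alpha'-\alpha)\cdot\nabla u^\alpha(t,r,\cdot)-h(r-t)\big(L(\cdot,\alpha')-L(\cdot,\alpha)\big)\Big]dr
\end{equation}
for Borel feedbacks $\alpha,\alpha'$, the integral being improper if $T=\infty$.

\begin{proposition}\label{basic}
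\begin{enumerate}[label=(\roman*)]
\item A policy is an equilibrium if and only if
\begin{equation}\label{foc}
\alpha(t,\mathbf x)=\phi\big(x,\nabla u^\alpha(t,t,\mathbf x)\big)\quad\text{for all }(t,\mathbf x).
\end{equation}
\item For $T<\infty$ there is exactly one equilibrium. It has the form $\alpha^T(t,\mathbf x)=\mathbf a(T-t,\mathbf x)$, where $\mathbf a$ does not depend on $T$.
\item Under (A3), every sequence $T_j\to\infty$ has a subsequence along which $\alpha^{T_j}$ converges locally uniformly to an infinite-horizon equilibrium.
\item If $h$ is exponential and integrable, the infinite-horizon equilibrium is unique and stationary, and $\mathbf a(T,\cdot)$ converges to it.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{diff} and continuity, the quotient in Definition \ref{def} converges to $(a'-a)\cdot p-L(x,a')+L(x,a)$, where $a=\alpha(t,\mathbf x)$, $a'=\alpha'(t,\mathbf x)$ and $p=\nabla u^\alpha(t,t,\mathbf x)$.

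(ii) Denote the right side of \eqref{foc} by $\mathcal G\alpha$. By \eqref{grad} and \eqref{diff},
\[
\|(\mathcal G\alpha-\mathcal G\alpha')(t,\cdot)\|_\infty\le C_T\int_t^T(r-t)^{-1/2}\|(\alpha-\alpha')(r,\cdot)\|_\infty\,dr .
\]
So $\mathcal G$ is a contraction for an exponentially weighted supremum norm. The form of $\alpha^T$ follows from uniqueness and time homogeneity.

(iii) The functions $\nabla u^{\alpha^{T_j}}(t,t,\mathbf x)$ are bounded and locally equicontinuous. Along a subsequence they converge locally uniformly, and by \eqref{foc} so do the policies, to some $\alpha$. By Girsanov's theorem the laws of the state converge in total variation on bounded time intervals. Hence \eqref{v} gives $u^{\alpha^{T_j}}\to u^\alpha$ pointwise. This identifies the limit of the gradients, and \eqref{foc} passes to the limit.

(iv) Now $u^\alpha(t,r,\cdot)=h(r-t)u^\alpha(r,r,\cdot)$. If $\alpha$ is an equilibrium, the bracket in \eqref{diff} is therefore at most $-\frac{\lambda_0}2h(r-t)|\alpha'-\alpha|^2$. If $\alpha'$ is also an equilibrium, exchanging the two gives $\alpha=\alpha'$. Stationarity follows by shifting time, and convergence follows from (iii).
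\end{proof}

By (i) and the It\^o--Krylov formula, the pair $(Y,Z)(t,s)=(u^{\alpha^T},\sigma\nabla u^{\alpha^T})(t,s,\mathbf X_s)$ solves \eqref{bsvie}. In particular $\mathbf a(T,\mathbf X_0)=\phi(X_0,\sigma^{-1}Z(0,0))$.

\section{Long-Horizon Behavior of Equilibria}\label{sec:long}

Throughout this section, except in Corollary \ref{dichotomy}, $h$ is non-exponential. A hat denotes the Laplace transform. Put
\begin{equation}\label{q}
Q=Q_\infty,\qquad p_*=Q(0),\qquad q=Q-p_*h .
\end{equation}
The acting self is indifferent to buying one unit of stock at the price $p_*$, and $q(\theta)$ is the gain from this purchase to the self who lived $\theta$ time units earlier.

We have $q(0)=0$. Since $Q'=\delta Q-h$, both $q$ and $q'$ are bounded and continuous, and
\[
q'(0)=(\delta+\rho(0))\,\hat h(\delta)-1 .
\]
If this vanished for all $\delta>0$, then $h$ would be exponential. We fix $\delta>0$ such that $q'(0)\ne0$.

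\subsection{Banach Spaces and the Linear Equation}

Let $\one=(1,\dots,1)\in\R^n$, and let $e_1,\dots,e_n$ be the unit vectors. Given $\kappa>0$ and $G,b\in\R$, define for $k\in\mathbb Z^n\setminus\{0\}$
\[
\mu_k=\kappa|k|^2-ib\,\one\cdot k,\qquad \Delta_k(\lambda)=1-iG\,(\one\cdot k)\,\hat q(\lambda+\mu_k),
\]
and set $\Delta_0=1$ and $z_*=\kappa-ib$.

\begin{lemma}\label{spectral}
There exist $G,\kappa,b$ and $\gamma\in(0,\delta]$ with $\gamma<\kappa/2$ such that the only zeros of the functions $\Delta_k$ in $\{\Re\lambda\ge-\gamma\}$ are simple zeros at $\lambda=0$ for $k=\pm e_1,\dots,\pm e_n$. Moreover, $\varkappa:=1/\Delta_{e_1}'(0)$ has positive real part.
\end{lemma}

\begin{proof}
For small $\nu>0$, let $G=2/(q'(0)\nu^2)$ and $g_\nu(z)=G\hat q(z/\nu)$. Integration by parts gives
\[
g_\nu(z)=\frac2z\int_0^\infty e^{-z\theta}\frac{q'(\nu\theta)}{q'(0)}d\theta,\qquad\text{so}\qquad \Big|g_\nu(z)-\frac2{z^2}\Big|\le\frac{\eps_\nu}{|z|\Re z}\quad\text{for }\Re z\ge\tfrac14 ,
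\]
where $\eps_\nu\to0$ by dominated convergence. Hence, for an integer $l$, each root of $il\,g_\nu(z)=1$ with $\Re z\ge\frac12$ satisfies
\begin{equation}\label{rootbound}
(\Re z)^2\le|z|\Re z\le(2+\eps_\nu)|l| .
\end{equation}
For $1\le|l|\le3$ these roots stay in a compact set. By Hurwitz's theorem there is exactly one when $\nu$ is small. It is simple and tends to $\sqrt{|l|}\,(1+i\operatorname{sgn}l)$.

Let $z_\nu$ be the root for $l=1$, with $\nu$ so small that $\Re z_\nu\ge0.95$. Define $\kappa,b$ by $z_*=z_\nu/\nu$, and put $\gamma=\min\{\delta,1/(4\nu)\}$. This settles $k=e_j$, and $k=-e_j$ follows by conjugation.

Now let $|k|^2\ge2$ and $\Re\lambda\ge-\gamma$. Then $z=\nu(\lambda+\mu_k)$ has $\Re z\ge0.8|k|^2$, while $l=\one\cdot k$ satisfies $|l|\le|k|^2$. If $|k|^2\ge4$, then \eqref{rootbound} excludes a root. If $|k|^2\in\{2,3\}$, a root would have real part close to $\sqrt{|l|}\le|k|<0.8|k|^2$, which is again impossible. Finally, $\nu\varkappa=-g_\nu(z_\nu)/g_\nu'(z_\nu)\to(1+i)/2$.
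\end{proof}

Fix these constants and put $\sigma=\sqrt{2\kappa}$. Give $\T^n=(\R/2\pi\mathbb Z)^n$ its normalized measure. Let $\sS_s$ be the semigroup generated by $\kappa\Delta+b\one\cdot\nabla$, so that $\sS_se^{ik\cdot x}=e^{-\mu_ks}e^{ik\cdot x}$. We use the following objects.
\begin{itemize}
\item $\cX$ is the space of bounded, uniformly continuous real functions of $(\theta,x)\in[0,\infty)\times\T^n$, with the supremum norm. We regard $h$ and $q$ as functions of $\theta$.
\item $A(s):\cX\to\cX^n$ is given by $(A(s)N)(\theta,\cdot)=\nabla\sS_sN(\theta+s,\cdot)$. It satisfies $\|A(s)\|\le Cs^{-1/2}e^{-\kappa s/2}$.
\item $\ell w=G\,\one\cdot w(0,\cdot)$ for $w\in\cX^n$. The value $\theta=0$ corresponds to the diagonal.
\item With $E(\theta)=iG\int_0^\infty e^{-z_*s}q(\theta+s)ds$, so that $E(0)=1$, the maps $\cE:\C^n\to\cX^n$ and $\Pi:\cX\to\C^n$ are
\[
(\cE\zeta)_j=\Re\big(i\zeta_je^{ix_j}E(\theta)\big),\qquad (\Pi N)_j=2\varkappa\int_0^\infty\!\!\int_{\T^n}e^{-z_*s-ix_j}N(s,x)\,dx\,ds .
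\]
\item $O=\{x:\sin x_j<-\frac12\text{ for all }j\}$, and $\Gamma:\C^n\to C_c^\infty(O;\R)$ is a real-linear map with $\Pi(q\,\Gamma c)=c$. It exists because $\hat q(z_*)\ne0$ and the functions $\cos x_j,\sin x_j$ are linearly independent on $O$.
\end{itemize}

We shall use Wiener's theorem in the following form, which is a consequence of Gelfand theory \cite{GRS}. Let $\mathbb G$ be $\T^n$, $\R$ or a point, let $\gamma\in\R$, and let $K$ belong to the convolution algebra $L^1(\R_+\times\mathbb G;e^{\gamma s}ds\,dx)$. Suppose that the Laplace--Fourier transform of $K$ differs from $1$ for all $\Re\lambda\ge-\gamma$ and all frequencies. Then $\Id-K$ has an inverse $\Id+K_1$ with $K_1$ in the same algebra.

\begin{lemma}\label{linear}
There are operators $R(s):\cX\to\cX^n$ with $\int_0^\infty e^{\gamma s}\|R(s)\|ds<\infty$, which commute with translations in $x$ and annihilate functions independent of $x$, such that the following holds.
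\begin{enumerate}[label=(\alph*)]
\item For continuous $N:[0,\infty)\to\cX$, the unique locally bounded solution of
\begin{equation}\label{half}
w(\tau)=\int_0^\tau A(s)\,[q\,\ell w+N](\tau-s)\,ds,\qquad\tau\ge0,
\end{equation}
is $w(\tau)=\cE\int_0^\tau\Pi N(s)ds+\int_0^\tau R(s)N(\tau-s)ds$.
\item Let $N:\R\to\cX$ and $\zeta:\R\to\C^n$ be bounded and continuous, with $\zeta'=\Pi N$. Then $w(\tau)=\cE\zeta(\tau)+\int_0^\infty R(s)N(\tau-s)ds$ solves
\begin{equation}\label{whole}
w(\tau)=\int_0^\infty A(s)\,[q\,\ell w+N](\tau-s)\,ds,\qquad\tau\in\R .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A=L^1(\R_+\times\T^n;e^{\gamma s}ds\,dx)$. The operators $\ell A(s)q=Gq(s)\,\one\cdot\nabla\sS_s$ are given by a kernel $K\in\mathcal A$, and the transform of $\Id-K$ is $\Delta_k(\lambda)$. Applying $\ell$ to \eqref{half} gives $(\Id-K)*\ell w=\ell A*N$.

Let $\Theta$ be the projection onto the frequencies $\pm e_j$, viewed as a kernel that is constant in $s$. Since $\Delta_{\pm e_j}(0)=0$, the kernel $(\Id-K)*\Theta$ equals $\int_s^\infty\Theta K(r)dr$, which belongs to $\mathcal A$. So $(\Id-K)*(\Id+2\gamma\Theta)$ lies in $\Id+\mathcal A$. Its transform is $\Delta_k(\lambda)(\lambda+2\gamma)/\lambda$ for $k=\pm e_j$, and $\Delta_k(\lambda)$ otherwise. By Lemma \ref{spectral} and Wiener's theorem it has an inverse $\Id+K_1$. Therefore
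\[
(\Id-K)^{-1}=(\Id+2\gamma\Theta)*(\Id+K_1).
\]

The convolution of a constant kernel with a kernel integrable against $e^{\gamma s}$ is a constant plus a kernel integrable against $e^{\gamma s}$. Hence $(\Id-K)^{-1}=\Id+K_\infty+K_2$, with $K_2\in\mathcal A$ and $K_\infty$ constant in $s$. The Fourier multiplier of $K_\infty$ is $\lim_{\lambda\to0}\lambda/\Delta_k(\lambda)$. This is $\varkappa$ at $e_j$, $\bar\varkappa$ at $-e_j$, and zero elsewhere.

The solution of \eqref{half} is the convolution of $N$ with $A+Aq*(\Id-K)^{-1}*\ell A$. By the same remark, this kernel is the sum of a kernel $R$ as in the statement and the constant
\[
\Big(\int_0^\infty A(s)q\,ds\Big)K_\infty\Big(\int_0^\infty\ell A(s)\,ds\Big)=\cE\Pi .
\]
This proves (a).

For (b), apply (a) from an initial time $\tau_1$, and extend the solution by zero to $\tau<\tau_1$. Add the constant $\cE\zeta(\tau_1)$, which solves \eqref{whole} with $N=0$. The resulting functions are uniformly bounded and converge pointwise to $w$ as $\tau_1\to-\infty$. Dominated convergence gives \eqref{whole}.
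\end{proof}

\subsection{A Family of Control Problems}

Let $D(S)=p_*-Q_S(0)=\int_S^\infty h(s)e^{-\delta s}ds$. By (A1), $-D'/D\in[\delta,\delta+\bar\rho]$. For small $\eta>0$, define $\tau_0$ by $D(\tau_0)=\eta$. For $\tau\ge-\tau_0$, put
\[
r(\tau)=-D(\tau_0+\tau)/\eta,\qquad q_\tau=Q_{\tau_0+\tau}-Q_{\tau_0+\tau}(0)\,h .
\]
Both $Q-Q_S$ and $D(S)h$ take values in $[0,D(S)]$. Hence
\begin{equation}\label{clock}
|r(\tau)|\le e^{-\delta\tau},\qquad\|q_\tau-q\|_\infty\le\eta e^{-\delta\tau}\qquad(\tau\ge0).
\end{equation}

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=0$ and $\chi'(0)=1$. Fix also $\omega\in C_c^\infty(-1,0)$ that decreases from $0$ to $-1$ on $(-1,-\frac12)$, equals $-1$ on $[-\frac12,-r_1]$, and increases to $0$ on $(-r_1,0)$. Since $r'/|r|\in[\delta,\delta+\bar\rho]$, we can choose $r_1$, independently of $\eta$, so that
\begin{equation}\label{I}
I_\eta:=\int_0^\infty\omega'(r(\tau))\,d\tau\ \ge\ \frac1{r_1(\delta+\bar\rho)}-\frac2\delta\ \ge\ 1 .
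\end{equation}

Given $\psi\in C_c^m(\T^n\times\R^n)$ with $m\ge2$, and $c\in\C^n$, define
\begin{align}
\cH(x,r,P)&=\tfrac12|P|^2+\tfrac12(r+G\,\one\cdot P)^2+\chi(r)\psi(x,P)+\omega(r)(\Gamma c)(x),\notag\\
H(x,p_0,\bar p)&=b\,\one\cdot\bar p+\eta^2\,\cH\Big(x,\frac{p_0-p_*}\eta,\frac{\bar p}\eta\Big).\label{H}
\end{align}
The term with $\psi$ will produce the vector field. The term with $c$ acts only during a bounded time interval and will set the initial point.

There is $c_0>0$, independent of $\eta$, such that if $\|\psi\|_{C^2}+|c|\le c_0$, then $D_p^2H$ lies between two fixed positive multiples of the identity. In that case we let $L(x,\cdot)$ be the Legendre transform of $H(x,\cdot)$. We take for $U$ a fixed closed ball containing the unit neighborhood of all values of $\nabla_pH$ with $|p|\le p_*+1$. Then $L$ is $C^m$, periodic in $x$, and satisfies (A2). Moreover $\phi=\nabla_pH$ for $|p|\le p_*+1$.

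For $w\in\cX^n$, write $P=w(0,\cdot)$ and define
\begin{equation}\label{N}
N_\tau(w)=(q_\tau-q)\,\ell w+q_\tau\big[\chi'(r)\psi(x,P)+\omega'(r)\Gamma c\big]+\eta\big[\cH_P\cdot w+h\,(\cH-P\cdot\cH_P)\big],
\end{equation}
where $r=r(\tau)$ and $\cH,\cH_P$ are evaluated at $(x,r,P)$. Replacing $(r,q_\tau)$ by $(0,q)$ gives
\[
N_\infty(w)=q\,\psi(x,P)+\eta\,\mathcal B(w),\qquad \mathcal B(w)=(P+G\,\ell w\,\one)\cdot w-\tfrac12h\big(|P|^2+(\ell w)^2\big).
\]
Note that the quadratic map $\mathcal B$ depends on neither $\psi$ nor $c$.

\begin{lemma}\label{reduction}
Fix $C_1>0$, let $\eta$ be small enough, and let $\|\psi\|_{C^2}+|c|\le c_0$. Let $w$ be continuous and bounded by $C_1$.
\begin{enumerate}[label=(\alph*)]
\item If $w$ solves \eqref{half} with $N(\tau)=N_\tau(w(\tau))$, then for $\tau\ge0$
\begin{equation}\label{policy}
\mathbf a(\tau_0+\tau,\mathbf x)=\nabla_pH\big(x,\,p_*+\eta r(\tau),\,\eta w(\tau)(0,x)\big).
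\end{equation}
\item If (A3) holds and $w$ solves \eqref{whole} with $N(\tau)=N_\infty(w(\tau))$, then the policy $\alpha(t,\mathbf x)=\nabla_pH(x,p_*,\eta w(-t)(0,x))$ is an infinite-horizon equilibrium.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $w$ by zero to $[-\tau_0,0]$. Let $\alpha$ be the policy given by the right side of \eqref{policy} when the remaining time is $\tau_0+\tau$. Thus $\alpha_0=\eta\cH_r$ and $\bar\alpha=b\one+\eta\cH_P$. The function $v^\alpha$ is independent of $\xi$ and periodic in $x$. Put
\[
\tilde w(\tau)(\theta,\cdot)=\eta^{-1}\nabla_xv^\alpha(t,s,\cdot),\qquad T-s=\tau_0+\tau,\quad s-t=\theta .
\]

Along this policy $L=\alpha\cdot p-H$, with $p_0=Q_{\tau_0+\tau}(0)$ and $\bar p=\eta P$. The bracket in \eqref{v} therefore equals
\[
\eta\,q_\tau\cH_r+\eta^2h\,(\cH-P\cdot\cH_P).
\]
For $\tau\le0$ we have $r\le-1$ and $P=0$. The bracket is then independent of $x$, so $\tilde w=0$. For $\tau\ge0$, Duhamel's formula with respect to $\sS_s$ gives
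\begin{equation}\label{duhamel}
\tilde w(\tau)=\int_0^\tau A(s)\big[\eta\,\cH_P\cdot\tilde w+q_{\cdot}\,\cH_r+\eta h\,(\cH-P\cdot\cH_P)\big](\tau-s)\,ds .
\end{equation}
Here $\cH_r=r+\ell w+\chi'(r)\psi+\omega'(r)\Gamma c$, and $A(s)$ annihilates the term $q_\tau r$. By \eqref{N}, $w$ solves the same linear Volterra equation as $\tilde w$. Hence $\tilde w=w$, and $\alpha$ satisfies \eqref{foc}. Proposition \ref{basic}(ii) gives \eqref{policy}.

(b) Take $\tau=-s$. Apply Duhamel's formula on $[s,S]$, take the gradient, and let $S\to\infty$. This gives \eqref{duhamel} with upper limit $\infty$, $r=0$ and $q_\tau=q$. That linear equation has at most one bounded solution, because $\eta\sup|\cH_P|\int_0^\infty\|A(s)\|ds<1$ for small $\eta$. Again $\tilde w=w$.
\end{proof}

\subsection{Realization of Arbitrary Flows}

\begin{theorem}\label{main}
Let $h$ satisfy (A1) and be non-exponential. Let $n\ge1$ and $m\ge2$, and let $F\in C_c^\infty(\R^n;\R^n)$ have flow $\Phi$. Let $M$ be a closed ball containing the support of $F$, and let $y_0\in M$.

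There exist $\delta,\sigma,U$, a cost $L\in C^m(\T^n\times U)$ satisfying (A2), constants $\eps,\gamma,C>0$, and a $C^m$ embedding $\iota:M\to C(\T^n;U)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The finite-horizon equilibria satisfy
\[
\sup_{\mathbf x}\big|\mathbf a(T,\mathbf x)-\iota(\Phi^{\eps T}y_0)(x)\big|\le Ce^{-\gamma T}\qquad\text{for all }T>0 .
\]
\item Under (A3), for each $y\in M$ the policy $\alpha(t,\mathbf x)=\iota(\Phi^{-\eps t}y)(x)$ is an infinite-horizon equilibrium.
\end{enumerate}
The data $\delta,\sigma,U$ depend only on $h$ and $n$. The cost $L$ can be taken arbitrarily close in $C^2$ to a quadratic polynomial in $a$ that depends only on $h$ and $n$.
\end{theorem}

Part (i) requires no integrability, so it covers the hyperbolic discount function $h(t)=1/(1+t)$.

\begin{proof}
The proof has three steps.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=5em]
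\item We construct a family of gradients that moves according to $F$ under a suitable source.
\item We write this source as a function of the state and the gradient. This determines $\psi$.
\item We choose $c$ so that the solution with zero terminal data converges to the prescribed orbit.
\end{enumerate}
After an affine change of the variable $y$, we may assume that $y_0=0$ and $M\subset\{|y|\le1\}$. We take $\eta=\eps$ small. Until the last paragraph, constants are independent of $\eps$.

\medskip\noindent\textbf{Step 1.}
The ball $\mathbb B=\{|y|\le2\}$ is invariant under $\Phi$. Let $\mathcal C^m$ be the space of functions on $\mathbb B\times[0,\infty)\times\T^n$ whose derivatives in $(y,x)$ up to order $m$ are bounded and uniformly continuous. Multiplication is continuous on $\mathcal C^m$.

The operator $R(s)$ commutes with these derivatives, and composition with $\Phi^{-\eps s}$ has norm at most $Ce^{C\eps s}$ on $\mathcal C^m$. If $C\eps\le\gamma$, the operator
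\[
(\mathcal R_\eps N)(y)=\int_0^\infty R(s)N(\Phi^{-\eps s}y)\,ds
\]
is therefore bounded from $\mathcal C^m$ to $(\mathcal C^m)^n$, uniformly in $\eps$.

Regard $y\in\R^n$ as an element of $\C^n$, and consider the system
\begin{equation}\label{W}
W=\cE y+\mathcal R_\eps\mathcal N,\qquad \mathcal N=q\,\varphi+\eps\mathcal B(W),\qquad \varphi=\eps\,\Gamma\big(F-\Pi\mathcal B(W)\big).
\end{equation}
Here $\mathcal N$ is $\eps$ times a fixed continuous polynomial in $W$. The contraction principle gives a solution with
\[
\|W-\cE y\|_{\mathcal C^m}+\|\mathcal N\|_{\mathcal C^m}+\|\varphi\|_{C^m}\le C\eps .
\]
The choice of $\varphi$ gives exactly $\Pi\mathcal N=\eps F$. So $\zeta(\tau)=\Phi^{\eps\tau}y$ satisfies $\zeta'=\Pi\mathcal N(\zeta)$. By Lemma \ref{linear}(b), $w(\tau)=W(\Phi^{\eps\tau}y)$ solves \eqref{whole} with $N(\tau)=\mathcal N(\Phi^{\eps\tau}y)$.

\medskip\noindent\textbf{Step 2.}
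In the $C^m$ norm,
\[
W(y)(0,x)=(-y_1\sin x_1,\dots,-y_n\sin x_n)+O(\eps).
\]
Since $\mathbb B$ is convex, the map $(x,y)\mapsto(x,W(y)(0,x))$ is a $C^m$ diffeomorphism from $O\times\operatorname{int}\mathbb B$ onto an open set. The derivatives of its inverse are bounded uniformly in $\eps$.

Fix $\vartheta\in C_c^\infty(\operatorname{int}\mathbb B)$ equal to $1$ on $\{|y|\le1\}$. On this open set define
\[
\psi\big(x,W(y)(0,x)\big)=\vartheta(y)\varphi(y,x),
\]
and put $\psi=0$ elsewhere. The functions $\varphi(y,\cdot)$ are supported in a fixed compact subset of $O$. Hence $\psi\in C^m_c$, $\|\psi\|_{C^m}\le C\eps$, and
\begin{equation}\label{match}
N_\infty(W(y))=\mathcal N(y)\qquad\text{for }|y|\le1 .
\end{equation}

Put $\iota_0(y)(x)=\nabla_pH(x,p_*,\eps W(y)(0,x))$, which does not depend on $c$. The last $n$ components of $\iota_0(y)(x)$ are
\[
b\one+\eps\,(\Id+G^2\one\one^\top)\,W(y)(0,x).
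\]
Evaluating at one point $x\in O$ shows that $\iota_0$ is an embedding.

\medskip\noindent\textbf{Step 3.}
Let $w^*(\tau)=W(\Phi^{\eps\tau}0)$ and $N^*(\tau)=\mathcal N(\Phi^{\eps\tau}0)$. Then
\begin{equation}\label{wstar}
w^*(\tau)=\cE\int_0^\tau\Pi N^*(s)ds+\int_0^\infty R(s)N^*(\tau-s)\,ds .
\end{equation}
For continuous functions on $[0,\infty)$, write $\|d\|_\gamma=\sup_\tau e^{\gamma\tau}\|d(\tau)\|$. For $\|d\|_\gamma\le1$ and $|c|\le1$, define $\mathsf n=\mathsf n(d,c)$ by
\[
N_\tau\big(w^*(\tau)+d(\tau)\big)-N^*(\tau)=\omega'(r(\tau))\,q\,\Gamma c+\mathsf n(\tau).
\]

Apart from $\omega'(r)q\Gamma c$, every term of \eqref{N} contains one of the factors $q_\tau-q$, $\psi$ or $\eta$. By \eqref{clock}, the sum of these terms is $C\eps$-Lipschitz in $w$ on bounded sets, and differs from $N_\infty(w)$ by at most $C\eps e^{-\delta\tau}$. It is affine in $c$, with a coefficient of size at most $C\eps e^{-\delta\tau}$. Using \eqref{match} and $\gamma\le\delta$, we obtain
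\begin{equation}\label{nest}
\|\mathsf n(d,c)\|_\gamma\le C\eps,\qquad\|\mathsf n(d,c)-\mathsf n(d',c')\|_\gamma\le C\eps\big(\|d-d'\|_\gamma+|c-c'|\big).
\end{equation}

Define a map $(d,c)\mapsto(\tilde d,\tilde c)$ by
\begin{gather*}
\tilde c=-I_\eta^{-1}\int_0^\infty\Pi\mathsf n(s)ds,\qquad \mathsf m=\omega'(r)\,q\,\Gamma\tilde c+\mathsf n,\\
\tilde d(\tau)=-\cE\int_\tau^\infty\Pi\mathsf m(s)ds+\int_0^\tau R(s)\mathsf m(\tau-s)ds-\int_\tau^\infty R(s)N^*(\tau-s)ds .
\end{gather*}
The last integral is $O(\eps e^{-\gamma\tau})$. By \eqref{I} and \eqref{nest}, the map is a contraction for small $\eps$, and its fixed point satisfies $\|d\|_\gamma+|c|\le C\eps$. In particular $\|\psi\|_{C^2}+|c|\le c_0$, so the pair $(\psi,c)$ defines a cost $L$.

The choice of $\tilde c$ gives $\int_0^\infty\Pi\mathsf m=0$. Put $w=w^*+d$ and $N=N^*+\mathsf m$. At the fixed point $N(\tau)=N_\tau(w(\tau))$, and \eqref{wstar} yields
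\[
w(\tau)=\cE\int_0^\tau\Pi N(s)ds+\int_0^\tau R(s)N(\tau-s)ds .
\]
By Lemmas \ref{linear}(a) and \ref{reduction}(a), formula \eqref{policy} holds. Hence
\[
\mathbf a(\tau_0+\tau,\cdot)=\iota_0(\Phi^{\eps\tau}0)+O(e^{-\gamma\tau}).
\]

This is (i), with $\iota=\iota_0\circ\Phi^{-\eps\tau_0}$. Part (ii) follows from Step 1, \eqref{match} and Lemma \ref{reduction}(b). Finally, $H$ differs by $O(\eps)$ in $C^2$ from the quadratic polynomial obtained for $\psi=0$ and $c=0$, which does not depend on $\eta$. The same is then true of the Legendre transforms.
\end{proof}

\begin{corollary}\label{dichotomy}
For $h$ satisfying (A1) and (A3), the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $h$ is exponential.
\item Every problem \eqref{state}--\eqref{objective} satisfying (A2) has at most one stationary equilibrium.
\item In every such problem, $\mathbf a(T,\cdot)$ converges pointwise as $T\to\infty$.
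\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{basic}(iv) shows that (a) implies (b) and (c). If $h$ is non-exponential, apply Theorem \ref{main} to a planar field with a nonconstant periodic orbit through $y_0$. Then (c) fails. The field vanishes on $\partial M$, and each zero gives a different stationary equilibrium, so (b) fails as well.
\end{proof}

By Whitney's theorem, any smooth flow on a closed manifold is the restriction of a compactly supported flow on some $\R^n$. So the set of limit points of $\mathbf a(T,\cdot)$ can be a copy of any $\omega$-limit set of such a flow. Examples are a torus with an irrational rotation and the phase space of a transitive Anosov flow.

\subsection{Extension to Perturbed Costs}

Theorem \ref{main} tunes the cost exactly. Non-convergence does not depend on such tuning.

\begin{theorem}\label{robust}
Let $h$ satisfy (A1) and be non-exponential, and let $n=1$. There are a cost $L\in C^\infty(\T\times U)$ satisfying (A2) and a number $\varsigma>0$ with the following property. For every cost $L'$ on $\T\times U$ satisfying (A2) and $\|L'-L\|_\infty\le\varsigma$, and for every $\mathbf x$, the equilibrium action $\mathbf a'(T,\mathbf x)$ has no limit as $T\to\infty$.
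\end{theorem}

\begin{proof}
Take $\eta=\eps^2$ and $\psi=\eps G\psi_0(P)$, where $\psi_0\in C_c^\infty(\R)$ equals $P-\frac43P^3$ on $[-3,3]$. Take $c=c_1/I_\eta$, where $c_1>0$ is small and independent of $\eps$. Add $\eps\bar p$ to the Hamiltonian \eqref{H}, and let $L$ be the Legendre transform of the result. The added term increases $\bar\alpha$ by $\eps$, and so adds $\eps w$ to $N_\tau(w)$.

The equilibrium for $L'$ is independent of $\xi$ and periodic in $x$, because the contraction $\mathcal G$ preserves these properties. Let $w$ be its rescaled gradient, defined as $\tilde w$ was in Lemma \ref{reduction}. By strong convexity of $L$, the maximizers for $L$ and $L'$ differ by at most $2\sqrt{\varsigma/\lambda_0}$. While $\eta\|w\|\le1$, the computation in Lemma \ref{reduction} therefore shows that $w$ solves \eqref{half}, started at $-\tau_0$, with
\[
N=N_\tau(w)+\eps w+O(\sqrt\varsigma/\eta).
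\]
On $[-\tau_0,0]$ the function $N_\tau(0)$ is independent of $x$. By Gronwall's inequality, $w\to0$ there as $\varsigma\to0$. Given $\eps$, we choose $\varsigma$ so small that $\sqrt\varsigma/\eta\le\eps^2$ and the contribution of $[-\tau_0,0]$ to the formula of Lemma \ref{linear}(a) is $O(\eps^2)$.

Put $\zeta(\tau)=\int_0^\tau\Pi N(s)ds$. As long as $|\zeta|\le2$ and $\|w-\cE\zeta\|\le1$, we have
\[
N=\omega'(r)\,q\,\Gamma c+\eps\big[Gq\,\psi_0(P)+w\big]+O(\eps e^{-\delta\tau}+\eps^2).
\]
Lemma \ref{linear}(a) then gives $\|w-\cE\zeta\|\le C(c_1e^{-\gamma\tau}+\eps)<1$. So the second bound persists as long as the first does.

Since $iG\hat q(z_*)=1$ and $\int_0^\infty e^{-z_*s}E(s)ds=-iG\hat q'(z_*)=1/\varkappa$, direct computation gives
\[
\Pi\big[Gq\,\psi_0(\Re(i\zeta e^{ix}))\big]=\varkappa\zeta(1-|\zeta|^2),\qquad\Pi\cE\zeta=i\zeta .
\]
Consequently
\[
\zeta'=c\,\omega'(r(\tau))+\eps\big[\varkappa\zeta(1-|\zeta|^2)+i\zeta\big]+O(\eps e^{-\gamma\tau}+\eps^2).
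\]

The first term is supported in an interval independent of $\eps$. Its integral is $c_1$ and its $L^1$ norm is $O(c_1)$. So $|\zeta|<2$ up to the time $\tau_1=\gamma^{-1}\log(1/\eps)$, and $\zeta(\tau_1)=c_1+O(\eps\log(1/\eps))$. After that time,
\[
|\zeta|'=\eps\,(\Re\varkappa)\,|\zeta|(1-|\zeta|^2)+O(\eps^2).
\]
Since $\Re\varkappa>0$, the modulus $|\zeta|$ stays in $(c_1/2,2)$ forever, and it is eventually $1+O(\eps)$. From then on $(\arg\zeta)'=\eps+O(\eps^2)$.

Thus, for every $x$, the number $P=\Re(i\zeta e^{ix})+O(\eps)$ is above $\frac12$ and below $-\frac12$ at arbitrarily large times. For large $\tau$, the second component of $\mathbf a'(\tau_0+\tau,\mathbf x)$ equals $b+\eps+\eta[(1+G^2)P+O(\eps)]$. It has no limit.
\end{proof}

\section{Time-Inconsistent Consumption and Investment}\label{sec:merton}

The costs above were constructed for the purpose. We now show that the underlying instability is already present in Merton's problem with logarithmic utility and infinite horizon.

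Assume (A1) and $\int_0^\infty t\,h(t)dt<\infty$. Let $r_f$ be the interest rate and $\sigma>0$ the Sharpe ratio. The investor consumes at the rate $c$ per unit of wealth and chooses the volatility $\varpi$ of her portfolio. Her log-wealth and objective are
\[
dX_s=\big(r_f+\sigma\varpi_s-\tfrac12\varpi_s^2-c_s\big)ds+\varpi_s\,dB_s,\qquad J=\E_{t,x}\int_t^\infty h(s-t)\,(X_s+\log c_s)\,ds .
\]
A policy is now a bounded continuous pair $(c,\varpi)(t,x)$, Lipschitz in $x$ uniformly in $t$, with $\inf c>0$. Equilibria are defined as in Definition \ref{def}.

We use \eqref{q} with $\delta=0$, so that
\[
Q(\theta)=\int_\theta^\infty h,\qquad p_*=\int_0^\infty h,\qquad q=Q-p_*h,\qquad\text{and we put}\quad G=p_*^{-2}.
\]
The \emph{classical rule} $c=1/p_*$, $\varpi=\sigma$ is an equilibrium; compare \cite{Barro,MN}. Write $\beta=1/p_*-c$ and $\upsilon=\varpi-\sigma$. We measure the distance of a policy from the classical rule by
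\[
\mathsf d=\sup_t\big(\|\beta(t,\cdot)\|_{1/2}+\|\upsilon(t,\cdot)\|_{1/2}\big),
\]
where $\|\cdot\|_a$ is the norm of the H\"older space $C^a_b(\R)$. Define $\sigma_*\ge0$ by
\begin{equation}\label{sigmastar}
\sigma_*^2=2G^2\sup\big\{(\Re z)\,|\hat q(z)|^2:\ \Re z>0,\ \Re\hat q(z)=0\big\}.
\end{equation}

\begin{theorem}\label{merton}
The number $\sigma_*$ is finite, and it is zero if and only if $h$ is exponential.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma>\sigma_*$, then for every $r_f$ the classical rule is the only equilibrium with $\mathsf d$ sufficiently small.
\item If $\sigma<\sigma_*$, then for every $r_f$ and every $\eps>0$ there is a continuum of equilibria with $\mathsf d<\eps$.
\item If $h$ is non-exponential, there are pairs $(\sigma,r_f)$, with $\sigma$ arbitrarily close to $\sigma_*$, for which there is a continuum of stationary equilibria.
\end{enumerate}
The equilibria in (ii) and (iii) are nonconstant, periodic and real-analytic in $x$.
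\end{theorem}

\begin{proof}
We derive the equilibrium equations in Step 1 and study their symbol in Step 2. Step 3 proves (i). Step 4 sets up the periodic problem, and Steps 5 and 6 prove (ii) and (iii).

\medskip\noindent\textbf{Step 1.}
Up to a term independent of $x$ and of the policy, the payoff after time $s$, discounted to $t$, is $Q(s-t)x+v(t,s,x)$. Here $v=\E_{s,x}\int_s^\infty f\,dr$, with
\[
f=q\beta+h\big[p_*\beta+\log(1-p_*\beta)\big]-\tfrac12Q\upsilon^2 ,
\]
and $q,h,Q$ are evaluated at $r-t$.

Put $b=r_f+\frac12\sigma^2-1/p_*$ and $\mathcal L=\frac12\sigma^2\partial_x^2+b\,\partial_x$, and let $\sS_s$ be the semigroup of $\mathcal L$. For small $\mathsf d$, the function $v$ is a classical solution of
\begin{equation}\label{kolm}
v_s+\mathcal Lv+(\beta-\tfrac12\upsilon^2)v_x+(\sigma\upsilon+\tfrac12\upsilon^2)v_{xx}+f=0 .
\end{equation}

We use the Schauder estimate that requires regularity in space only \cite{Brandt,KP}. For a uniformly parabolic backward equation with coefficients bounded in $C_b^{1/2}$ and source $g$, it reads
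\[
\|v(s,\cdot)\|_{5/2}\le C\sup_{s\le r\le s+1}\big(\|v(r,\cdot)\|_\infty+\|g(r,\cdot)\|_{1/2}\big).
\]
It gives
\begin{equation}\label{vbound}
\|v(t,s,\cdot)\|_{5/2}\le C\,\mathsf d\,\Psi(s-t),\qquad\Psi(\theta)=h(\theta)+Q(\theta)+\int_\theta^\infty Q .
\end{equation}
By interpolation, $v_x$ and $v_{xx}$ are continuous in $s$.

Let $P(t,x)=v_x(t,t,x)$. By It\^o's formula, as in Proposition \ref{basic}(i), the policy is an equilibrium exactly when it maximizes
\[
(\sigma\varpi-\tfrac12\varpi^2-c)(p_*+P)+\tfrac12\varpi^2P_x+\log c
\]
at every point. For small $\mathsf d$ this function is strictly concave in $(c,\varpi)$. The equilibrium condition is therefore
\begin{equation}\label{foc2}
\beta=\frac{P}{p_*(p_*+P)},\qquad\upsilon=\frac{\sigma P_x}{p_*+P-P_x}.
\end{equation}

\medskip\noindent\textbf{Step 2.}
We have $q,q'\in L^1$ and $q(0)=0$. Hence $|\hat q(z)|\le C/(1+|z|)$ for $\Re z\ge0$, and $\sigma_*$ is finite. Since $Q'=-h$, the kernel $q$ is identically zero if and only if $h$ is exponential.

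Suppose that $q\not\equiv0$. Then $\Re\hat q$ is a nonzero harmonic function on the right half-plane. If it did not change sign, Harnack's inequality would give $|\hat q(x)|\ge|\hat q(1)|/x>0$ for real $x\ge1$. This contradicts $x\hat q(x)\to q(0)=0$. So the zero set of $\Re\hat q$ disconnects the half-plane and is uncountable. As $\hat q$ has only countably many zeros, $\sigma_*>0$.

The function $(\Re z)|\hat q(z)|^2$ tends to zero as $\Re z\to0$ and as $|z|\to\infty$. So the maximizers in \eqref{sigmastar} form a nonempty compact set. Let $z_0$ be a maximizer with the smallest value of $|\hat q|$, and put $k_0=1/(iG\hat q(z_0))$. This number is real and nonzero, and $\Re z_0=\frac12\sigma_*^2k_0^2$.

We claim that $\hat q'(z_0)\ne0$. Otherwise the zero set of $\Re\hat q$ would contain at least four arcs leaving $z_0$ at equal angles. Along one of them $\Re z$ increases to first order, while $\hat q$ is constant to first order. This contradicts maximality.

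For $k\in\R$ and $\Re\lambda\ge0$, put
\[
\Delta(\lambda,k)=1-iGk\,\hat q(z),\qquad z=\lambda+\tfrac12\sigma^2k^2-ibk .
\]
At a zero of $\Delta$ we have $k\ne0$ and $\hat q(z)=1/(iGk)$. Hence
\begin{equation}\label{zeros}
\sigma^2+2k^{-2}\Re\lambda=2G^2(\Re z)|\hat q(z)|^2\le\sigma_*^2 .
\end{equation}
Also $|z|\le C|k|$ at a zero, so $\Re\lambda\le C|k|-\frac12\sigma^2k^2$ is bounded above.

Thus $\Delta$ has no zeros if $\sigma>\sigma_*$. If $\sigma<\sigma_*$, the choice $k=k_0$, $z=z_0$ gives a zero with $\Re\lambda=\frac12k_0^2(\sigma_*^2-\sigma^2)>0$.

\medskip\noindent\textbf{Step 3.}
Let $\sigma>\sigma_*$, and consider an equilibrium with small $\mathsf d$. Put
\[
v^0(t,s,\cdot)=\int_s^\infty q(r-t)\,\sS_{r-s}\beta(r,\cdot)\,dr .
\]
By \eqref{kolm} and \eqref{vbound}, $(\partial_s+\mathcal L)(v-v^0)=O(\mathsf d^2)$ in $C_b^{1/2}$. For $t\le s\le t+1$ and $S\ge1$, the maximum principle on $[s,t+S]$ gives
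\[
\|(v-v^0)(t,s,\cdot)\|_\infty\le C\big(\mathsf d^2S+\mathsf d\,\Psi(S)\big).
\]
With $S=\mathsf d^{-1/2}$ the right side is $o(\mathsf d)$. The Schauder estimate then gives $\|(v-v^0)(t,t,\cdot)\|_{5/2}=o(\mathsf d)$, uniformly in $t$.

By \eqref{vbound} and \eqref{foc2}, $\beta=GP+O(\mathsf d^2)$ in $C_b^{3/2}$. Therefore
\[
P(t,\cdot)-G\int_0^\infty q(s)\,\partial_x\sS_sP(t+s,\cdot)\,ds=o(\mathsf d)\quad\text{in }C_b^{3/2},\text{ uniformly in }t .
\]
The integral operator has a kernel in $L^1(\R_+\times\R)$, and the symbol of the left side is $\Delta$. By Step 2 and Wiener's theorem, $\sup_t\|P(t,\cdot)\|_{3/2}=o(\mathsf d)$. But \eqref{foc2} gives $\mathsf d\le C\sup_t\|P(t,\cdot)\|_{3/2}$. Hence $\mathsf d=0$, which proves (i).

\medskip\noindent\textbf{Step 4.}
Fix $k\ne0$. For $j\in\{0,1\}$ and $\nu\ge0$, let $\cY^j_\nu$ be the space of real functions $w=\sum_{l\in\mathbb Z}w_l(\tau,\theta)e^{ilkx}$, defined for $\tau\le0\le\theta$, with continuous coefficients and
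\[
\|w\|_{j,\nu}=\sum_l(1+|l|)^je^{|l|}\sup_{\tau,\theta}e^{-\nu\tau}|w_l(\tau,\theta)|<\infty .
\]
These functions are analytic in $x$. The norms increase with $\nu$, and $\|ww'\|_{j,\nu+\nu'}\le\|w\|_{j,\nu}\|w'\|_{j,\nu'}$.

For small $w\in\cY_0^1$, put $P=w|_{\theta=0}$ and define $\beta,\upsilon$ by \eqref{foc2}. With $q,h,Q$ evaluated at $\theta$, let
\[
N(w)=f-GqP+(\beta-\tfrac12\upsilon^2)w+(\sigma\upsilon+\tfrac12\upsilon^2)w_x .
\]
This is a convergent power series in $P,P_x,w,w_x$ with no terms of degree below two. Hence
\begin{equation}\label{quad}
\|N(w)\|_{0,2\nu}\le C\|w\|_{1,\nu}^2,\qquad\|N(w)-N(w')\|_{0,2\nu}\le C\big(\|w\|_{1,0}+\|w'\|_{1,0}\big)\|w-w'\|_{1,2\nu}.
\end{equation}

Let $\mu_l=\frac12\sigma^2l^2k^2-iblk$. Define $(\mathsf AN)_0=0$ and
\[
(\mathsf AN)_l(\tau,\theta)=ilk\int_0^\infty e^{-\mu_ls}N_l(\tau-s,\theta+s)\,ds\qquad(l\ne0).
\]
On the $l$th mode $\mathsf A$ has norm at most $C/|l|$, so $\mathsf A:\cY^0_\nu\to\cY^1_\nu$ is bounded. We shall solve
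\begin{equation}\label{per}
w=\mathsf A\big[Gq\,w|_{\theta=0}+N(w)\big].
\end{equation}

Let $w$ be a small solution such that $w(-s,s-t,\cdot)\to0$ uniformly as $s\to\infty$, for each $t$. We claim that \eqref{foc2}, with $\tau=-t$, defines an equilibrium.

Let $\tilde v(t,s,\cdot)$ be the primitive of $w(-s,s-t,\cdot)$ with mean zero. Differentiating \eqref{per} mode by mode shows that $\tilde v$ is a classical solution of \eqref{kolm}, up to a source independent of $x$. Apply It\^o's formula on $[s,S]$ from two starting points, subtract, and let $S\to\infty$. Since $\tilde v(t,S,\cdot)\to0$, the difference $v-\tilde v$ is independent of $x$. Hence $v_x(t,t,\cdot)=P$, and Step 1 proves the claim.

\medskip\noindent\textbf{Step 5.}
Let $\sigma<\sigma_*$. By Step 2, the supremum $\Lambda$ of $\Re\lambda$ over the zeros of $\Delta$ is positive and finite. Choose a zero $(\lambda,k)$ with $\nu:=\Re\lambda>\Lambda/2$. Put
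\[
E_z(\theta)=iGk\int_0^\infty e^{-zs}q(\theta+s)ds,\qquad w^\circ=\Re\big(e^{\lambda\tau+ikx}E_{\lambda+\mu_1}(\theta)\big).
\]
Since $E_{\lambda+\mu_1}(0)=1$, the function $w^\circ\in\cY_\nu^1$ solves the linear part of \eqref{per}.

The map $w\mapsto w-\mathsf A[Gq\,w|_{\theta=0}]$ is invertible on $\cY^1_{2\nu}$. Indeed, on the $l$th mode at $\theta=0$ it is a scalar convolution operator with symbol $\Delta(\cdot,lk)$, which has no zeros with real part at least $2\nu$. Wiener's theorem inverts each of these operators, and the Neumann series gives a uniform bound for large $|l|$. The values at $\theta>0$ are then given explicitly.

Write $w=\varsigma w^\circ+\tilde w$, with $\varsigma\ne0$ real and small. By \eqref{quad}, equation \eqref{per} becomes a contraction for $\tilde w$ on the ball $\|\tilde w\|_{1,2\nu}\le|\varsigma|$. Step 4 gives an equilibrium with $\mathsf d=O(|\varsigma|)$ and
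\[
P(t,x)=\varsigma\Re e^{-\lambda t+ikx}+O(e^{-2\nu t}).
\]
Different values of $\varsigma$ give different equilibria. This proves (ii).

\medskip\noindent\textbf{Step 6.}
Take $k=k_0$. Let $\cY^j\subset\cY_0^j$ consist of the functions that are independent of $\tau$ and vanish as $\theta\to\infty$. Both $N$ and $\mathsf A$ preserve these two properties.

We parametrize $(\sigma,r_f)$ by $z=\frac12\sigma^2k^2-ibk$, so that $\mu_l=l^2\Re z+il\Im z$. The value $z=z_0$ corresponds to $\sigma=\sigma_*$. Every derivative of $\mathsf A$ in $z$ again has norm $O(1/|l|)$ on the $l$th mode, so $\mathsf A=\mathsf A_z$ depends smoothly on $z$.

Let $w^\circ=\Re(e^{ikx}E_{z_0})$, and let $\mathcal Z=\{w\in\cY^1:w_1|_{\theta=0}=0\}$, which has real codimension two. For $\tilde w\in\mathcal Z$ and $w=w^\circ+\tilde w$, define
\[
\mathcal F(\tilde w,z,\varsigma)=w-\mathsf A_z\big[Gq\,w|_{\theta=0}+\varsigma^{-1}N(\varsigma w)\big]\in\cY^1 .
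\]
This map extends smoothly to $\varsigma=0$, and $\mathcal F(0,z_0,0)=0$.

At $z=z_0$ we have $\Delta(0,lk_0)\ne0$ for $|l|\ge2$. Otherwise \eqref{zeros} would give a maximizer in \eqref{sigmastar} with a smaller value of $|\hat q|$ than $z_0$. It follows that $\partial_{\tilde w}\mathcal F(0,z_0,0)$ is an automorphism of $\mathcal Z$. Indeed, it is the identity on the modes $0$ and $\pm1$, and it is uniformly invertible on the others.

The first Fourier coefficient of $\mathcal F(0,z,0)$ at $\theta=0$ is $\frac12(1-iGk_0\hat q(z))$. Its derivative at $z_0$ is nonzero by Step 2. So $\partial_{(\tilde w,z)}\mathcal F(0,z_0,0)$ is an isomorphism from $\mathcal Z\times\C$ onto $\cY^1$.

The implicit function theorem gives $\tilde w(\varsigma)\to0$ and $z(\varsigma)\to z_0$ such that $\varsigma(w^\circ+\tilde w(\varsigma))$ solves \eqref{per}. For small $\varsigma\ne0$, Step 4 yields a stationary equilibrium with $P=\varsigma\cos k_0x+o(\varsigma)$. The problem is invariant under translations in $x$, so all translates of this equilibrium are equilibria too. This proves (iii).
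\end{proof}

We add three observations.
\begin{enumerate}
\item In the equilibria of (ii) and (iii), $P_x\not\equiv0$. So the logarithmic investor does not hold the growth-optimal portfolio, although all her selves agree on it under the classical rule.
\item The theorem and its proof remain valid, with $\upsilon=0$, if $\varpi=\sigma$ is imposed. This is the consumption-saving problem with return volatility $\sigma$. Thus $\sigma_*$ is the exact amount of noise needed to restore local uniqueness in that model.
\item Let $h(t)=\pi_1e^{-\rho_1t}+\pi_2e^{-\rho_2t}$, with positive parameters and $\pi_1+\pi_2=1$. Then $\hat q(z)=K/((z+\rho_1)(z+\rho_2))$ with $K=\pi_1\pi_2(\rho_2-\rho_1)^2/(\rho_1\rho_2)$. This is imaginary at $z=x+iy$ exactly when $y^2=(x+\rho_1)(x+\rho_2)$. Hence
\[
\sigma_*=\frac K{p_*^2}\,\max_{x>0}\frac{\sqrt{2x}}{(2x+\rho_1+\rho_2)\sqrt{(x+\rho_1)(x+\rho_2)}} .
\]
For $h(t)=0.6e^{-0.04t}+0.4e^{-1.04t}$ this gives $\sigma_*\approx0.02$. With these preferences the classical rule is isolated at usual levels of equity risk, and is not isolated when returns are nearly safe.
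\end{enumerate}

\section{Conclusion}\label{sec:concl}

Well-posedness of the equilibrium equations on every finite horizon does not lead to a well-defined infinite-horizon prediction. For each non-exponential discount function, backward induction can reproduce any smooth flow, even with uniformly elliptic noise and a nearly quadratic cost. In Merton's problem with logarithmic utility, the same mechanism gives an exact threshold between local uniqueness and indeterminacy.

Three questions remain open. Theorem \ref{main} uses $n+1$ state variables for a flow on $\R^n$, and we do not know whether a fixed dimension suffices. The uniqueness in Theorem \ref{merton}(i) is local, and the threshold for global uniqueness may be larger. Finally, Theorem \ref{merton}(iii) gives stationary multiplicity along a curve of market parameters, and we have not shown that it occurs on an open set.

\begin{thebibliography}{99}\small

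\bibitem{Barro} R. J. Barro. Ramsey meets Laibson in the neoclassical growth model. \emph{Quart. J. Econ.} 114 (1999), 1125--1152.

\bibitem{BKM} T. Bj\"ork, M. Khapko and A. Murgoci. On time-inconsistent stochastic control in continuous time. \emph{Finance Stoch.} 21 (2017), 331--360.

\bibitem{BM} M. Boldrin and L. Montrucchio. On the indeterminacy of capital accumulation paths. \emph{J. Econom. Theory} 40 (1986), 26--39.

\bibitem{Brandt} A. Brandt. Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle. \emph{Israel J. Math.} 7 (1969), 254--262.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz. Bifurcation from simple eigenvalues. \emph{J. Funct. Anal.} 8 (1971), 321--340.

\bibitem{EL} I. Ekeland and A. Lazrak. Being serious about non-commitment: subgame perfect equilibrium in continuous time. arXiv:math/0604264 (2006).

\bibitem{EP} I. Ekeland and T. A. Pirvu. Investment and consumption without commitment. \emph{Math. Financ. Econ.} 2 (2008), 57--86.

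\bibitem{GRS} I. Gelfand, D. Raikov and G. Shilov. \emph{Commutative Normed Rings}. Chelsea, 1964.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans. \emph{Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{Hamaguchi} Y. Hamaguchi. Extended backward stochastic Volterra integral equations and their applications to time-inconsistent stochastic recursive control problems. \emph{Math. Control Relat. Fields} 11 (2021), 433--478.

\bibitem{HL} C. Harris and D. Laibson. Instantaneous gratification. \emph{Quart. J. Econ.} 128 (2013), 205--248.

\bibitem{HP} C. Hern\'andez and D. Possama\"i. A unified approach to well-posedness of type-I backward stochastic Volterra integral equations. \emph{Electron. J. Probab.} 26 (2021).

\bibitem{Karp} L. Karp. Non-constant discounting in continuous time. \emph{J. Econom. Theory} 132 (2007), 557--568.

\bibitem{KKS} P. Krusell, B. Kuru\c{s}\c{c}u and A. A. Smith. Equilibrium welfare and government policy with quasi-geometric discounting. \emph{J. Econom. Theory} 105 (2002), 42--72.

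\bibitem{KS} P. Krusell and A. A. Smith. Consumption-savings decisions with quasi-geometric discounting. \emph{Econometrica} 71 (2003), 365--375.

\bibitem{Krylov} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{KP} N. V. Krylov and E. Priola. Elliptic and parabolic second-order PDEs with growing coefficients. \emph{Comm. Partial Differential Equations} 35 (2010), 1--22.

\bibitem{LP} Q. Lei and C. S. Pun. A Malliavin calculus approach to backward stochastic Volterra integral equations. arXiv:2412.19236 (2024).

\bibitem{MM} L. Maliar and S. Maliar. Ruling out multiplicity of smooth equilibria in dynamic games: a hyperbolic discounting example. \emph{Dyn. Games Appl.} 6 (2016), 243--261.

\bibitem{MN} J. Mar\'in-Solano and J. Navas. Consumption and portfolio rules for time-inconsistent investors. \emph{European J. Oper. Res.} 201 (2010), 860--872.

\bibitem{Polacik} P. Pol\'a\v{c}ik. Imbedding of any vector field in a scalar semilinear parabolic equation. \emph{Proc. Amer. Math. Soc.} 115 (1992), 1001--1008.

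\bibitem{PR} P. Pol\'a\v{c}ik and K. P. Rybakowski. Imbedding vector fields in scalar parabolic Dirichlet BVPs. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 22 (1995), 737--749.

\bibitem{Strotz} R. H. Strotz. Myopia and inconsistency in dynamic utility maximization. \emph{Rev. Econ. Stud.} 23 (1955), 165--180.

\bibitem{WYZZ} Z. Wang, X. Yu, J. Zhang and Z. Zhou. Equilibrium under time-inconsistency: a new existence theory by vanishing entropy regularization. arXiv:2603.10321 (2026).

\bibitem{Yong} J. Yong. Time-inconsistent optimal control problems and the equilibrium HJB equation. \emph{Math. Control Relat. Fields} 2 (2012), 271--329.

\end{thebibliography}
\end{document}
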